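# Exact factorisations of Garside and quasi-Garside monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gebhardt and Tawn proved that a Zappa–Szép product of two monoids is a Garside monoid if and only if both factors are. Their theorem assumes finitely many atoms, two factors, and unique decompositions in both orders. We examine each of these assumptions.

We show that the theorem holds for quasi-Garside monoids. For Garside monoids one order suffices, and any number of factors is allowed: if every element of a Garside monoid is uniquely a product $g_1\cdots g_n$ with $g_i$ in a submonoid $G_i$, then the $G_i$ are parabolic and the reversed order gives unique decompositions too. This yields a classification of all such factorisations. We also prove a converse for every $n$ under a hypothesis on common multiples, which is automatic for $n=2$ and cannot be omitted for $n\ge3$.

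## 1 Introduction

One way to understand a monoid is to write its elements uniquely as products of elements of smaller submonoids.

**Definition 1.** Submonoids $G_1,\dots,G_n$ of a monoid $K$ form an *exact factorisation*, written $K=G_1\odot\cdots\odot G_n$, if multiplication $G_1\times\cdots\times G_n\to K$ is bijective. We call $g_i$ the *$i$-th component* of $g_1\cdots g_n$. The factorisation is *reversible* if also $K=G_n\odot\cdots\odot G_1$.

An exact factorisation with two factors is a Zappa–Szép product in the sense of Brin [Bri05]. A reversible one is a Zappa–Szép product $G\bowtie H$ in the sense of Gebhardt and Tawn [GT16]. For monoids these notions differ. For instance, the free monoid on $a,b$ is $\langle a\rangle^+\odot\langle ba^i:i\ge0\rangle^+$, and this factorisation is not reversible.

Picantin [Pic01] showed that every Garside monoid is an iterated crossed product of $\Delta$-pure ones, and Rump [Rum17] extended this decomposition to a wider class of ordered groups. The closest work to ours is [GT16, Theorems 34 and 37]: $G\bowtie H$ is Garside if and only if $G$ and $H$ are, and the factors are then parabolic. A draft comment in the arXiv source of that paper asks whether finiteness can be avoided. Exact factorisations into cyclic monoids occur in work on the Yang–Baxter equation. The monoids of skew polynomial type are structure monoids of square-free solutions [GV98], and among finite involutive non-degenerate solutions the square-free ones are characterised by a Poincaré–Birkhoff–Witt property [GI04], [GI22, Theorem 3.8].

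We prove the following.

1. **Two factors, without finiteness** (Theorem 12). Let $K=G\odot H$. Consider the conditions that $K$ is quasi-Garside, that $G$ and $H$ are quasi-Garside, and that the factorisation is reversible. Any two of them imply the third. If $K$ is Garside, all three hold.

2. **Any number of factors, in one order** (Theorem 16). If $K=G_1\odot\cdots\odot G_n$ is Garside, then the $G_i$ are parabolic, the factorisation is reversible, and the lattice of $K$ is the product of the lattices of the $G_i$. Nothing is assumed about the $G_i$, not even finite generation. It follows that the indecomposable factors of a Garside monoid are unique (Corollary 17).

3. **The converse for any number of factors** (Theorem 19). A monoid $G_1\odot\cdots\odot G_n$ is Garside if and only if the $G_i$ are Garside, the factorisation is reversible, and the monoid is an LCM monoid (Definition 2).

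The two obvious strengthenings are false. The second result fails for quasi-Garside monoids, already with two factors (Example 9). The third fails without the LCM condition for every $n\ge3$ (Example 20). Two questions that we have not settled are stated at the end.

Section 2 fixes notation and collects what we need from the literature. Section 3 treats two factors, and Section 4 treats several.

## 2 Background

General references are [DDG+15] and [GT16]. We write $x\preccurlyeq y$ if $x$ is a prefix of $y$, and $y\succcurlyeq x$ if $x$ is a suffix of $y$. A monoid is *atomic* if it is generated by its atoms and, for each $x$, the lengths of the expressions of $x$ as a product of atoms have a maximum $\|x\|$. Then $\|xy\|\ge\|x\|+\|y\|$. In particular, $xy=1$ forces $x=y=1$, and a proper prefix or suffix has smaller norm.

**Definition 2.** In this paper, an *LCM monoid* is a left-cancellative atomic monoid in which any two elements $x,y$ with a common $\preccurlyeq$-upper bound have a least one, $x\vee y$.

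A cancellative atomic monoid $K$ is *quasi-Garside* if its prefix and suffix orders are lattices and it has a *Garside element*. This is an element $\Delta$ whose prefixes and suffixes coincide ($\Delta$ is *balanced*) and generate $K$. A *Garside monoid* is a quasi-Garside monoid with finitely many atoms.

The preGarside monoids of [GP13], which include all Artin–Tits monoids, are LCM monoids. In an LCM monoid we define $x\backslash y$ by $x\vee y=x(x\backslash y)$, so that
$$y\preccurlyeq xk\iff x\backslash y\text{ exists and }x\backslash y\preccurlyeq k. \tag{1}$$
As norms are bounded, any set of prefixes of a given element has a join, and this is the join of a finite subset. Any non-empty set has a meet. We write $\widetilde\vee$ for the suffix join.

In a cancellative monoid, an element $x$ with $xK=Kx$ is balanced. In a quasi-Garside monoid, $\Delta$ is a Garside element if and only if $\Delta K=K\Delta$ and every atom divides $\Delta$. The automorphism $\tau$ is then defined by $k\Delta=\Delta\tau(k)$. The set $\mathcal D=\mathrm{Div}(\Delta)$ of *simple* elements is closed under prefixes and suffixes, and it is finite if $K$ is Garside. Positive powers of $\Delta$ are Garside elements, and every element divides one of them.

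**Definition 3.** A submonoid $P$ is *factor-closed* if $xy\in P$ implies $x,y\in P$. A factor-closed submonoid of a quasi-Garside monoid is *parabolic* if it is closed under $\vee$ and $\widetilde\vee$.

A factor-closed submonoid $P$ inherits its atoms, norm and divisibility from $K$. If two of its elements have a common multiple in $P$, their join in $K$ lies in $P$. So $P$ is an LCM monoid if $K$ is. It also inherits exact factorisations:
$$K=G_1\odot\cdots\odot G_n\implies P=(P\cap G_1)\odot\cdots\odot(P\cap G_n). \tag{2}$$

The following standard lemma shows that a parabolic submonoid is parabolic in the sense of [God07] for every choice of $\Delta$.

**Lemma 4.** *If $P$ is parabolic, then $P\cap\mathcal D=\mathrm{Div}(\delta)$ for a balanced element $\delta$, and $P$ is quasi-Garside with Garside element $\delta$.*

*Proof.* Let $\delta$ and $\delta'$ be the greatest elements of $P\cap\mathcal D$ for the prefix and the suffix order. Then $\delta'\preccurlyeq\delta$ and $\delta'\succcurlyeq\delta$, so $\delta=\delta'$ by comparing norms. Hence $P\cap\mathcal D$ is both the set of prefixes and the set of suffixes of $\delta$. It contains the atoms of $P$. ∎

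For $K=G\bowtie H$, the equations $hg=(h\triangleright g)(h\triangleleft g)$ and $gh=(g\blacktriangleright h)(g\blacktriangleleft h)$ define four actions of the factors on each other.

**Proposition 5** ([GT16, Lemmas 17, 18, 20–22, Proposition 26, Theorem 30]). *Let $K=G\bowtie H$, where $G$ and $H$ are quasi-Garside.*

(a) *$K$ is cancellative, and $G$ and $H$ are factor-closed. The four actions are by injections and take atoms to atoms.*

(b) *If the four actions are surjective on atoms, they are by bijections. In that case $g\mapsto h\triangleright g$ is an automorphism of $(G,\preccurlyeq)$, and the maps $(g,h)\mapsto g\vee h$ and $(g,h)\mapsto g\mathbin{\widetilde\vee}h$ are poset isomorphisms $G\times H\to K$ for the prefix and the suffix order respectively.*

None of the results cited here assumes that there are finitely many atoms. Below, "dually" means by passing to opposite monoids.

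## 3 Factorisations with two factors

### 3.1 One-sided factorisations

We start with a way of producing exact factorisations. Splitting off a greatest divisor lying in a submonoid is a familiar device; cf. [Deh08].

**Lemma 6.** *Let $Y$ be a submonoid of an LCM monoid $K$ such that $k\backslash y\in Y$ whenever $k\in K$, $y\in Y$ and $k\backslash y$ exists. Let $R$ be the set of elements with no non-trivial prefix in $Y$. Then $R$ is a submonoid and $K=Y\odot R$.*

*Proof.* Suppose $y\preccurlyeq rr'$ with $y\in Y$ and $r,r'\in R$. By (1), $r\backslash y\preccurlyeq r'$, so $r\backslash y=1$. Thus $y\preccurlyeq r$ and $y=1$. Hence $R$ is a submonoid.

Splitting off a prefix in $Y$ of maximal norm shows that $K=YR$. If $yr=y'r'$, then $y\backslash y'\preccurlyeq r$, so $y'\preccurlyeq y$. By symmetry $y=y'$, and then $r=r'$. ∎

**Lemma 7.** *Let $K=G\odot H$ be quasi-Garside, and write a Garside element as $\Delta=de$ with $d\in G$ and $e\in H$.*

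(a) *$G$ is closed under $\vee$, and $H$ is closed under $\widetilde\vee$.*

(b) *$Kd\subseteq dK$, $eK\subseteq Ke$ and $\Delta=ed$.*

(c) *$G$ and $H$ are factor-closed. The set $G\cap\mathcal D$ consists of the prefixes of $d$, and $H\cap\mathcal D$ consists of the suffixes of $e$.*

*Proof.* Let $p(k)$ be the first component of $k$. For $g\in G$ and $h\in H$ we have $p(gk)=g\,p(k)$ and $p(kh)=p(k)$. So $p(k)$ is the greatest prefix of $k$ lying in $G$. Applying this to $k=g\vee g'$ gives the first half of (a), and the second half is dual. It also shows that every element of $G\cap\mathcal D$ is a prefix of $d$. Dually, every element of $H\cap\mathcal D$ is a suffix of $e$.

Let $g\in G$, $k\in K$ and $u=k\backslash g$. Then $g\preccurlyeq p(ku)=p(k\,p(u))\preccurlyeq k\,p(u)$. So $u\preccurlyeq p(u)$ by (1), that is,
$$k\backslash g\in G.$$
In particular, $G$ is closed under suffixes. As $d\preccurlyeq\Delta\preccurlyeq k\Delta$, we get $k\backslash d\in G\cap\mathcal D$. Hence $k\backslash d\preccurlyeq d$, which means $d\preccurlyeq kd$. Thus $Kd\subseteq dK$, and dually $eK\subseteq Ke$.

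Write $\Delta=e'd$ and $e'=gh$ with $g\in G$, $h\in H$. Since $hd\in dK$, the element $gd$ lies in $G\cap\mathcal D$, so $gd\preccurlyeq d$ and $g=1$. Hence $e'\in H\cap\mathcal D$ and $e\succcurlyeq e'$. Now $e'\Delta=\Delta e$ gives $\tau(e')=e$, so $\|e'\|=\|e\|$ and $e'=e$. This proves (b).

Suppose $xy\in G$, and write $x=gh$. The suffix $hy$ lies in $G$. The results above hold for every Garside element, so we may choose $\Delta$ such that $hy$ is simple. Then $h\preccurlyeq d$, so $eh\preccurlyeq ed=\Delta$. Thus $eh\in H\cap\mathcal D$ is a suffix of $e$, which forces $h=1$. So $G$ is factor-closed, and dually so is $H$. This gives (c). ∎

**Proposition 8.** *In the situation of Lemma 7, the following are equivalent:*

(i) *$G$ and $H$ are quasi-Garside;*

(ii) *$G$ and $H$ are parabolic;*

(iii) *$dK=Kd$;*

(iv) *$K=H\odot G$.*

*If $K$ is Garside, these conditions hold.*

*Proof.* As $G$ and $H$ are factor-closed, (i) implies (ii). The converse is Lemma 4. Applying Lemma 7(a) to both factorisations shows that (iv) implies (ii).

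Assume (ii). By Lemmas 4 and 7, $d$ and $e$ are Garside elements of $G$ and $H$, so $dG=Gd$ and $eH=He$. Since $e$ commutes with $\Delta$, the automorphism $\tau$ permutes the divisors of $e$, whence $\Delta H=H\Delta$. Therefore $dHe=deH=Hde$, so $dH=Hd$. Now $dK=dGH=GHd=Kd$, which is (iii).

Assume (iii). From $deK=Kde=dKe$ we obtain $eK=Ke$. Lemma 7 applied to $\Delta^N=d^Ne^N$ shows that $H=\bigcup_N\mathrm{Div}(e^N)$. If $h\preccurlyeq e^N$, then $h\preccurlyeq ke^N$ for all $k$, so $k\backslash h\preccurlyeq e^N$. By Lemma 6 we get $K=H\odot R$, where $R$ consists of the elements with no non-trivial prefix in $H$. By Lemma 7, both $G$ and $R$ are factor-closed. Hence $G\subseteq R$. Conversely, if $gh\in R$, then $h\in R\cap H=\{1\}$. So $R=G$, which is (iv).

Finally, define an injective endomorphism $\varphi$ of $K$ by $kd=d\varphi(k)$. It fixes $\Delta$, so it maps $\mathcal D$ into itself. If $\mathcal D$ is finite, then $\varphi(\mathcal D)=\mathcal D$. Thus $\varphi$ is surjective and (iii) holds. ∎

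The last statement really needs finiteness.

**Example 9.** Let $F$ be the free group on $x,d$, and let $z$ generate an infinite cyclic group. In $F\times\langle z\rangle$ put
$$e=d^{-1}z,\qquad x_i=d^{-\lfloor i/2\rfloor}\,x^{(-1)^i}\,d^{\lceil i/2\rceil}\quad(i\in\mathbb Z).$$
The $x_i$ generate the dual braid monoid of type $\tilde A_1$; cf. [Dig06]. We have
$$x_ix_{i+1}=d,\qquad x_id=dx_{i+2},\qquad ex_i=x_{i+2}e.$$
Let $G=\langle x_i:i\ge0\rangle^+$, $H=\langle e\rangle^+$ and $K=GH$. Then $K$ is a cancellative monoid, and the exponent of $z$ shows that $K=G\odot H$. The homomorphism $x\mapsto1$, $d\mapsto2$, $z\mapsto3$ sends each $x_i$ and $e$ to $1$. So $K$ is atomic, with atoms $e,x_0,x_1,\dots$. We show that it is quasi-Garside.

Let $w$ be a word in the $x_i$ with no subword $x_ix_{i+1}$. No letters $x^{\pm1}$ cancel in $d^mw$, so the last letter of $w$ can be read off from the value of $d^mw$ in $F$. By induction, the elements $d^mw$ are pairwise distinct. The monoid $G$ consists of those with $m\ge0$ and all indices at least $0$. Within $G$, the set $x_iG$ consists of those for which $m\ge1$ or $w$ begins with $x_i$, and $eGe^{-1}$ consists of those with all indices at least $2$. It follows that any two atoms have a join in $K$:
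$$x_i\vee x_j=d\ \ (i\ne j),\qquad x_i\vee e=x_ie\ \ (i\ge2),\qquad x_0\vee e=x_1\vee e=de.$$

Now let $u=au'$ and $v=bv'$ be prefixes of $k$, with $a,b$ atoms. By induction on $\|k\|$, the join $u\vee b=a(u'\vee(a\backslash b))$ exists, and then so does $u\vee v=b((b\backslash u)\vee v')$. The element $z=de$ is central and divisible by every atom, so every element divides a power of $z$. Thus the prefix order is a lattice. The bijections $u\mapsto u^{-1}z^N$ of the sets $\mathrm{Div}(z^N)$ turn the prefix order into the reversed suffix order, so the suffix order is a lattice too. Hence $K$ is quasi-Garside.

However, $x_0e=ex_{-2}\notin HG$. So the factorisation is not reversible and, by Proposition 8, $G$ is not quasi-Garside.

*Remark.* In this example $\bigvee_{k\in K}k\backslash x_0=d$, and $x_0$ is a prefix but not a suffix of $d$. In a Garside monoid, the elements $\bigvee_k k\backslash a$ are always balanced [Pic01], and this is how the Garside element of a product is built in [GT16]. So Lemma 11 below needs a different construction.

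### 3.2 Zappa–Szép products of quasi-Garside monoids

Throughout the next two lemmas, $K=G\bowtie H$ with $G$ and $H$ quasi-Garside.

**Lemma 10.** *The four actions preserve the norms of $G$ and $H$, and are by bijections.*

*Proof.* Fix $h\in H$ and put $\alpha(g)=h\triangleright g$. Suppose $hg=g'h'$. Moving $h$ through an expression for $g$, one atom at a time, gives an expression for $g'$ of the same length. Moving $h'$ back through $g'$ does the converse. So $\|\alpha(g)\|=\|g\|$.

Clearly $\alpha$ preserves the prefix order. We claim that every prefix $x$ of $\alpha(g)$ has the form $\alpha(x')$ with $x'\preccurlyeq g$. Indeed, write $hg=xyh_1$, then $yh_1=h_2y'$, then $xh_2=h_3x'$, with $y,y',x'\in G$ and $h_1,h_2,h_3\in H$. Uniqueness of decompositions gives $h_3=h$ and $g=x'y'$, and so $\alpha(x')=x$.

Let $w$ be the join of all atoms of $G$, which exists because they divide a Garside element. By the claim, $\alpha(w)\wedge w=\alpha(w')$ with $w'\preccurlyeq w$. For every atom $a$, the atom $\alpha(a)$ is a prefix of $\alpha(w')$. The claim and the injectivity of $\alpha$ give $a\preccurlyeq w'$. Hence $w'=w$, so $\alpha(w)\preccurlyeq w$. The norms agree, so $\alpha(w)=w$.

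Using the claim again, every atom is the image of an element of norm one. The other three actions are treated symmetrically, and Proposition 5(b) applies. ∎

**Lemma 11.** *$G$ has a Garside element $d$ such that $dK=Kd$.*

*Proof.* Call $g\in G$ *stable* if $Hg=gH$. By Lemma 10, this holds if and only if $h\triangleright g=g$ for all $h\in H$. Take a Garside element $\Delta$ of $G$ and put
$$d=\bigwedge_{h\in H}(h\triangleright\Delta).$$
Every atom of $G$ is a prefix of $d$, and so is every stable prefix of $\Delta$. For $h_0\in H$, the element $h_0\triangleright d=\bigwedge_h(h_0h\triangleright\Delta)$ has $d$ as a prefix and has the same norm as $d$. So $d$ is stable, and it is the greatest stable prefix of $\Delta$.

Let $g'\in G$ and $h'\in H$, and write $g'h'=hg$. As $\Delta\preccurlyeq g\Delta$, we have
$$d\preccurlyeq h\triangleright\Delta\preccurlyeq h\triangleright(g\Delta)=g'\,(h'\triangleright\Delta).$$
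Thus $g'\backslash d\preccurlyeq h'\triangleright\Delta$ for all $h'$, so $g'\backslash d\preccurlyeq d$. This shows that $Gd\subseteq dG$.

Stability is a self-dual notion. So $\Delta$ also has a greatest stable suffix $d'$, and $d'G\subseteq Gd'$. Since $\Delta$ is balanced, $d'\preccurlyeq d$ and $d'\succcurlyeq d$, whence $d=d'$. Therefore $dG=Gd$ and $dH=Hd$. ∎

**Theorem 12.** *Let $K=G\odot H$. Any two of the following conditions imply the third:*

(a) *$K$ is quasi-Garside;*

(b) *$G$ and $H$ are quasi-Garside;*

(c) *$K=H\odot G$.*

*When they hold, $G$ and $H$ are parabolic, and the set of atoms of $K$ is the union of those of $G$ and $H$. If $K$ is Garside, all three conditions hold.*

*Proof.* By Proposition 8, it only remains to deduce (a) from (b) and (c). By Proposition 5 and Lemma 10, $K$ is cancellative, both of its orders are lattices, and its atoms are those of $G$ and $H$. Any product of atoms can be rewritten, without changing its length, with the atoms of $G$ first. So $\|gh\|\le\|g\|+\|h\|$, and $K$ is atomic.

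Lemma 11 gives Garside elements $d$ of $G$ and $e$ of $H$ with $dK=Kd$ and $eK=Ke$. Then $deK=Kde$ and every atom divides $de$. So $de$ is a Garside element of $K$. ∎

## 4 Factorisations with several factors

The case of several factors cannot be reduced to Theorem 12 by inserting brackets. Take $M=\langle a,b,c\mid ab=ba,\ ac=cb,\ bc=ca\rangle^+$ from [GT16, Example 36], and a second copy $M'$. The Garside monoid $M\times M'$ is the exact product of the cyclic monoids generated by $a,c',a',b,c,b'$, in this order. Wherever this list is cut, one of the two partial products fails to be a submonoid.

### 4.1 Triangular partitions

In this subsection $K$ is an LCM monoid with a finite set $A$ of atoms. We say that an atom $a$ *permutes* $B\subseteq A$ if $c\mapsto a\backslash c$ is defined on $B$ and is a permutation of $B$. In that case, by (1),
$$ak\text{ has a prefix in }B\iff k\text{ has a prefix in }B. \tag{3}$$

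Let $A=A_1\sqcup\cdots\sqcup A_n$, where empty parts are allowed. Put $A_{<i}=\bigcup_{j<i}A_j$, and define $A_{>i}$ and $A_{\ge i}$ likewise. Let $L_i$, $L_{>i}$ and $L_{\ge i}$ be the sets of elements whose atomic prefixes all lie in $A_i$, $A_{>i}$ and $A_{\ge i}$ respectively.

**Definition 13.** The partition is *lower triangular* if, for each $i$, every $a\in A_i$ permutes $A_{<i}$. It is *triangular* if every $a\in A_i$ also permutes $A_{>i}$.

When each part is a single atom, these are conditions of the kind used by Gateva-Ivanova for monoids of skew polynomial type; cf. [GI04].

**Lemma 14.** *Suppose the partition is lower triangular, and let $P_i=\langle A_i\rangle^+$.*

(a) *For $g\in P_i$, one has $gk\in L_{\ge i}$ if and only if $k\in L_{\ge i}$. Moreover $L_{\ge i}=P_i\cdots P_n$; in particular $K=P_1\cdots P_n$.*

(b) *If each $P_i$ is closed under $\backslash$, then $K=P_1\odot\cdots\odot P_n$.*

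(c) *If the partition is triangular, then $P_i=L_i$, and $P_i$ is factor-closed.*

*Proof.* (a) The equivalence follows from (3). Removing prefixes in $A_i$ for as long as possible then gives $L_{\ge i}=P_iL_{>i}$, and $L_{>n}=\{1\}$.

(b) Suppose $gs=g's'$ with $g,g'\in P_i$ and $s,s'\in L_{>i}$. Then $g\backslash g'$ lies in $P_i$ and is a prefix of $s$, so it is trivial. By symmetry $g=g'$, and then $s=s'$.

(c) By (3), for $g\in P_i$ one has $gk\in L_i$ if and only if $k\in L_i$. This gives $P_i\subseteq L_i$, and $L_i\subseteq P_i$ follows by induction on the norm. If $xy\in L_i$, then $x\in L_i=P_i$, and so $y\in L_i$. ∎

In an exact factorisation each atom lies in exactly one factor, so the sets $A_i=A\cap G_i$ form a partition of $A$. We always use this partition. The next lemma separates the first factor from the last.

**Lemma 15.** *If $K=G_1\odot\cdots\odot G_n$ has at least two non-trivial factors, then $K=Y\odot R$ for non-trivial submonoids $Y$ and $R$, where $Y$ satisfies the hypothesis of Lemma 6.*

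*Proof.* Discard the trivial factors and choose $h\in G_n\smallsetminus\{1\}$. Let
$$Y=\{y\in K:\ y\preccurlyeq kh\text{ implies }y\preccurlyeq k,\text{ for all }k\in K\}.$$
If $gu=kh$ with $g\in G_1$, then comparing first components shows that $g\preccurlyeq k$. So $G_1\subseteq Y$. Taking $k=1$ shows that $h\notin Y$.

Let $y,y'\in Y$ and $yy'\preccurlyeq kh$. Then $k=yk'$ with $y'\preccurlyeq k'h$, so $y'\preccurlyeq k'$ and $yy'\preccurlyeq k$. Hence $Y$ is a submonoid.

If $y\in Y$ and $x\backslash y\preccurlyeq kh$, then $y\preccurlyeq xkh$. So $y\preccurlyeq xk$, and $x\backslash y\preccurlyeq k$. Hence $x\backslash y\in Y$, and Lemma 6 applies. ∎

### 4.2 The factors of a Garside monoid

**Theorem 16.** *Let $K=G_1\odot\cdots\odot G_n$ be a Garside monoid.*

(a) *Each $G_i$ is parabolic, hence Garside.*

(b) *The map $(g_1,\dots,g_n)\mapsto g_1\vee\cdots\vee g_n$ is an isomorphism of prefix lattices $G_1\times\cdots\times G_n\to K$. The dual statement holds for suffixes.*

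(c) *The partition $(A_i)$ is triangular.*

(d) *The factorisation is reversible.*

(e) *For every Garside element $\Delta$, one has $\Delta=\delta_1\cdots\delta_n$ and $\mathcal D=\mathrm{Div}(\delta_1)\cdots\mathrm{Div}(\delta_n)$, where $\delta_i$ is the Garside element of $G_i$ given by Lemma 4.*

*Proof.* We use induction on $|A|$. There is nothing to prove if at most one factor is non-trivial. Otherwise, Lemma 15 and Theorem 12 give $K=Y\bowtie R$, where $Y$ and $R$ are parabolic and have fewer atoms than $K$. Put $Y_i=Y\cap G_i$ and $R_i=R\cap G_i$. By (2), the induction hypothesis applies to $Y=Y_1\odot\cdots\odot Y_n$ and $R=R_1\odot\cdots\odot R_n$.

Together with Proposition 5(b) and Lemma 10, it shows that taking joins is a poset isomorphism $\prod_i(Y_i\times R_i)\to K$. The atoms of $K$ in the image of $Y_i\times R_i$ are the elements of $A_i$. So an element lies in this image exactly when it has no prefix in $A\smallsetminus A_i$. That is,
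$$L_i=\{y\vee r:y\in Y_i,\ r\in R_i\},\qquad\text{and taking joins gives }\ \textstyle\prod_iL_i\cong K. \tag{4}$$

Let $a\in A_i$. The elements covering $a$ are the products $ab$ with $b\in A$. By (4), those outside $L_i$ are the joins $a\vee c$ with $c\in A\smallsetminus A_i$, and these are pairwise distinct. Hence
$$c\mapsto a\backslash c\ \text{ is a bijection }\ A\smallsetminus A_i\to\{b\in A:ab\notin L_i\}. \tag{5}$$

*Claim. Every $a\in A_i$ permutes $A_{<i}$.*

We use induction on $i$. Let $c\in A_j$ with $j<i$. By (5), $b=a\backslash c$ and $a'=c\backslash a$ are atoms, and $ab=ca'$. The map $x\mapsto c\backslash x$ is injective on $A\smallsetminus A_j$ and, by induction, maps $A_{<j}$ onto itself. So $a'\in A_{\ge j}$, and the $j$-th component of $ca'$ is non-trivial. If $b$ were in $A_{\ge i}$, the $j$-th component of $ab$ would be trivial. Hence $b\in A_{<i}$. As $A_{<i}$ is finite, the claim follows from (5).

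By Lemma 14(a), $K=P_1\cdots P_n$ with $P_i=\langle A_i\rangle^+\subseteq G_i$. Uniqueness of decompositions forces $G_i=P_i$, and so $L_{\ge i}=G_i\cdots G_n$.

*Claim. Every $a\in A_i$ permutes $A_{>i}$.*

Suppose $g\in G_i$ and $gk\in L_{\ge i}$. Then $k\in L_{\ge i}$ by Lemma 14(a). So the components of $gk$ are those of $k$, except that the $i$-th is multiplied by $g$ on the left.

Apply this to the prefixes $y$ and $r$ of an element $y\vee r\in L_i$ as in (4). Both are prefixes of the $i$-th component of $y\vee r$, which is itself a prefix of $y\vee r$. Hence $L_i\subseteq G_i$. Applying it again, $ab\in L_i$ implies $b\in G_i$. So the image in (5) contains $A\smallsetminus A_i$, and by counting it equals $A\smallsetminus A_i$. With the first claim, this proves the second.

We have proved (c). By Lemma 14(c), $G_i=L_i$ is factor-closed. By (4), it is closed under $\vee$, and (b) holds for prefixes. The same argument for the opposite monoid gives closure under $\widetilde\vee$ and the rest of (b). This proves (a). Lemma 14(b), applied to the partition $(A_n,\dots,A_1)$, gives (d).

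For (e), the isomorphism in (b) identifies $\mathcal D$ with $\prod_i\mathrm{Div}(\delta_i)$. The norm of an element is the length of a longest chain below it, so $\|\Delta\|=\sum_i\|\delta_i\|$. Taking components maps $\mathcal D$ injectively into $\prod_i\mathrm{Div}(\delta_i)$, and hence bijectively. Thus $\delta_1\cdots\delta_n$ is simple and has norm at least $\|\Delta\|$, so it equals $\Delta$. ∎

Call a non-trivial Garside monoid *indecomposable* if each of its exact factorisations has only one non-trivial factor. By Lemma 15 and Theorem 12, this means that it is not a Zappa–Szép product of two non-trivial submonoids. By [GT16, Theorem 39], this is equivalent to being $\Delta$-pure, that is, to $\bigvee_k k\backslash a$ being independent of the atom $a$.

**Corollary 17.** *Let $K$ be a Garside monoid.*

(a) *The exact factorisations of $K$ are precisely the sequences of parabolic submonoids whose sets of atoms form a lower triangular partition of $A$.*

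(b) *$K$ has an exact factorisation into indecomposable submonoids. Any two such factorisations consist of the same submonoids, possibly in different orders.*

*Proof.* Part (a) is Theorem 16 together with Lemma 14(b). Existence in (b) follows by refining factors repeatedly, since the number of atoms drops. By (2), an indecomposable parabolic submonoid is contained in one factor of any exact factorisation. So if $(G_i)$ and $(G'_j)$ are factorisations as in (b), each $G_i$ satisfies $G_i\subseteq G'_j\subseteq G_l$ for some $j$ and $l$. Distinct factors intersect trivially, so $l=i$ and $G_i=G_j'$. ∎

*Remark.* For distinct atoms $a,c$ of an Artin–Tits monoid, $a\backslash c$ is an atom only if $a$ and $c$ commute. So the exact factorisations of an Artin–Tits monoid of spherical type are its direct decompositions. In particular, unlike the free monoid in the introduction, a braid monoid has no non-trivial exact factorisation.

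### 4.3 Products of Garside monoids

We first analyse reversible factorisations without assuming a Garside element. The formula for the Möbius series used below is standard; cf. [CF69, AN09].

**Proposition 18.** *Let $K=G_1\odot\cdots\odot G_n$ be a reversible factorisation of an LCM monoid with finitely many atoms. Then the partition $(A_i)$ is triangular, and each $G_i$ is factor-closed and generated by $A_i$.*

*Proof.* Each element of $K$ has finitely many expressions as a product of atoms, so the formal integer combinations of elements of $K$ form a ring. For a submonoid $P$, let $\zeta_P$ be the sum of its elements, and let $\mu_P=\zeta_P^{-1}=\sum_{m\ge0}(1-\zeta_P)^m$. This series is supported on $P$. It has coefficient $1$ at the identity and $-1$ at each atom of $P$. (An atom of $P$ need not be an atom of $K$, but induction on the norm shows that $P$ is generated by its atoms.)

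The two exact factorisations give $\zeta_K=\zeta_{G_n}\cdots\zeta_{G_1}=\zeta_{G_1}\cdots\zeta_{G_n}$, and so
$$\mu_K=\mu_{G_1}\cdots\mu_{G_n}=\mu_{G_n}\cdots\mu_{G_1}.$$
Hence, if $g$ is an atom of $G_i$ and $b\in A\smallsetminus A_i$, the coefficient of $gb$ in $\mu_K$ is $1$.

On the other hand, $\mu_K=\sum_E(-1)^{|E|}\bigvee E$, where $E$ runs over the subsets of $A$ that have a join. Indeed, the product of this sum with $\zeta_K$ has coefficient $\sum_E(-1)^{|E|}$ at $k$, where $E$ now runs over the sets of atomic prefixes of $k$; this vanishes unless $k=1$. So $gb$ is a join of atoms, and therefore
$$gb\text{ has an atomic prefix }c\not\preccurlyeq g,\text{ and every such }c\text{ satisfies }g\backslash c=b. \tag{6}$$

Put $S_i=G_i\cdots G_n$. Suppose inductively that $S_i=L_{\ge i}$, and that the following hold for all $j<i$ and $c\in A_j$:

- $G_j=\langle A_j\rangle^+$;
- $c$ permutes $A_{<j}$ and $A_{>j}$;
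- $cx$ has exactly two atomic prefixes for each $x\in A_{>j}$.

This is trivially true for $i=1$. We prove it for $i+1$.

*Claim. Every $a\in A_i$ permutes $A_{<i}$.*

Let $c\in A_j$ with $j<i$. Then $x=c\backslash a\in A_{>j}$, so the only atomic prefixes of $cx=a(a\backslash c)$ are $a$ and $c$. This element is not in $L_{\ge i}=S_i$, while $aS_i\subseteq S_i$. So $a\backslash c$ has a prefix $b\in A_{<i}$. By (6), $ab$ has an atomic prefix other than $a$, which must be $c$. Hence $a\backslash c=b$. Since $c$ is determined by $ab$, the map $c\mapsto a\backslash c$ is injective on $A_{<i}$, and the claim follows.

By (3), if $ak\in S_i$ with $a\in A_i$, then $k\in S_i$. Consequently,
$$\text{if }a\in A_i\text{ is a prefix of }s\in S_i,\text{ then the }i\text{-th component of }s\text{ lies in }aG_i. \tag{7}$$

*Claim. Every atom $g$ of $G_i$ lies in $A_i$ and permutes $A_{>i}$.*

Let $b\in A_{>i}$, and let $c$ be as in (6). Since $gb\in S_i=L_{\ge i}$, we have $c\notin A_{<i}$. By (7), we have $c\notin A_i$. So every $b\in A_{>i}$ equals $g\backslash c$ for some $c\in A_{>i}$. By finiteness, $c\mapsto g\backslash c$ is defined on all of $A_{>i}$ and permutes it. In particular, no element of $A_{>i}$ is a prefix of $g$. An atomic prefix $a$ of $g\in L_{\ge i}$ therefore lies in $A_i$. By (7), $g\in aG_i$, so $g=a$. This proves the claim.

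The argument also shows that, for $b\in A_{>i}$, the element $gb$ has exactly one atomic prefix besides $g$. We now have $G_i=\langle A_i\rangle^+$. By (7), an element of $S_i$ has trivial $i$-th component if and only if it has no prefix in $A_i$. So $S_{i+1}=L_{>i}$, which completes the induction. The $G_i$ are factor-closed by Lemma 14(c). ∎

**Theorem 19.** *A monoid $K=G_1\odot\cdots\odot G_n$ is Garside if and only if $K$ is an LCM monoid, the factorisation is reversible, and every $G_i$ is Garside.*

*Proof.* The conditions are necessary by Theorem 16. Conversely, assume that they hold. Then $A$ is finite, and we use induction on $|A|$. We may assume that at least two factors are non-trivial. Take $K=Y\odot R$ from Lemma 15, and put $A_Y=A\cap Y$ and $A_R=A\cap R$.

By Proposition 18, $G_i$ is factor-closed. So (2) gives $G_i=Y_i\odot R_i$, where $Y_i=Y\cap G_i$ and $R_i=R\cap G_i$. Apply Theorem 16 to this factorisation of $G_i$. It shows that $Y_i$ and $R_i$ are Garside, that the atoms of $R_i$ permute $A_Y\cap A_i$, and that the atoms of $Y_i$ permute $A_R\cap A_i$.

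By Proposition 18, each $a\in A_i$ permutes $A\smallsetminus A_i$. Since $a\backslash y\in Y$ for $y\in A_Y\smallsetminus A_i$, it permutes $A_Y\smallsetminus A_i$, and hence also $A_R\smallsetminus A_i$. Altogether, the partition $(A_Y,A_R)$ is triangular.

By Lemma 14, $K=\langle A_Y\rangle^+\langle A_R\rangle^+$. Hence $Y=\langle A_Y\rangle^+$ and $R=\langle A_R\rangle^+$, and both are factor-closed. They are therefore LCM monoids. By (2), they have reversible exact factorisations into the Garside monoids $Y_i$ and $R_i$ respectively. By induction, $Y$ and $R$ are Garside, so each is closed under $\backslash$. Lemma 14(b) for the partition $(A_R,A_Y)$ gives $K=R\odot Y$. Thus $K$ is Garside by Theorem 12. ∎

**Example 20.**

1. Reversibility cannot be omitted from Theorem 12. The monoid $\langle a,b\mid ba=ab^2\rangle^+$ equals $\langle a\rangle^+\odot\langle b\rangle^+$, with both factors isomorphic to $\mathbb N$. As $b^ja=ab^{2j}$, the element $ab$ is not in $\langle b\rangle^+\langle a\rangle^+$. So this monoid is not quasi-Garside.

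2. For $n=2$, the LCM condition in Theorem 19 is redundant by Theorem 12. For $n=3$ it is not. Identify two words over $\{a,b,c\}$ in either of the following cases:
   - neither contains $b$, and they have the same numbers of letters $a$ and of letters $c$;
   - both contain $b$, they have the same length, and their first letters $b$ are in the same position, as are their last letters $b$.

   This is a congruence; let $K$ be the quotient. Every class contains exactly one word $a^ib^jc^k$ and exactly one word $c^ib^ja^k$. So $K=\langle a\rangle^+\odot\langle b\rangle^+\odot\langle c\rangle^+$ is a reversible factorisation into three copies of $\mathbb N$. But $ba=bc$, so $K$ is not left-cancellative. The monoid $K\times\mathbb N^{n-3}$ is a counterexample for any $n\ge3$.

*Remark.* Two questions remain open here for $n\ge3$. We do not know whether the LCM condition in Theorem 19 can be replaced by cancellativity. Nor do we know whether the factors of a *reversible* factorisation of a quasi-Garside monoid must be parabolic. By Theorem 12, both answers are positive for $n=2$.
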